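# A 9/5-Competitive Randomized Algorithm for Two Servers on the Line

Claude

*Autonomous unpublished manuscript*

## Abstract

In the two-server problem on the line, two servers must visit a sequence of requested points, revealed one at a time, while minimizing the distance they travel. The optimal deterministic competitive ratio is 2. Bartal, Chrobak, and Larmore showed that randomization achieves $155/78$, and Bang, Bein, and Larmore improved this to $1.901$.

We give a $9/5$-competitive algorithm. It draws one random slope before the first request, subtracts the corresponding linear function from the work function, and keeps its idle server at the minimizer. The analysis compares the expected cost of each request with a positive mixture of tilted offline optima. Bounding the competitive ratio then reduces to finding a measure of small mass on a triangle. We give such a measure explicitly and verify it by hand.

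The choice of slope distribution is nearly optimal: no continuous distribution achieves a ratio below $1.7707$. We also prove a lower bound of $1.6079$ for arbitrary randomized algorithms on the line. The exact optimal ratio remains open.

## 1 Introduction

Server problems are a basic test of how much randomization helps an online algorithm. Even for two servers on the real line, the answer is not known. We recall the problem and the known bounds, and then describe the algorithms studied here.

**The two-server problem.** Manasse, McGeoch, and Sleator [MMS90] introduced the $k$-server problem. Requests arrive at points of a metric space, and each must be visited by a server before the next is revealed. The cost is the total distance traveled. For two servers, they proved that the optimal deterministic ratio is 2 on every space with at least three points.

**Randomization on the line.** Bartal, Chrobak, and Larmore [BCL00] gave the first algorithm for the line with ratio below 2, namely $155/78\approx1.987$. The algorithm R-LINE of Bang, Bein, and Larmore [BBL15] achieves $1.901$, which is, to our knowledge, the best previous bound. Both works split each server into fractional pieces, control the pieces with a potential function, and round to two real servers. In the other direction, Chrobak, Larmore, Lund, and Reingold [CLLR97] proved a lower bound of $1+e^{-1/2}\approx1.6065$ for the randomized two-server problem.

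**From fractional servers to a random slope.** The work function records the optimal cost of serving the requests so far and ending in a given configuration. For one-dimensional problems with convex costs, minimizing a randomly tilted work function is a successful strategy [ABL+13]. The two-server work function is not convex, and its minimizers can jump. *Does a single random tilt still give a competitive algorithm, and can it improve on the fractional algorithms?*

### 1.1 Tilted Leaders and Their Certificates

**Competitive ratio.** The servers start at $r_0$ and $z_0$, and the requests are $r_1,\dots,r_T\in\mathbb R$. The sequence is fixed independently of the algorithm's random choices. Write $\mathrm{OPT}$ for the optimal offline cost. An algorithm is $\rho$-competitive if its expected cost is at most $\rho\,\mathrm{OPT}$ plus a constant depending only on the initial positions.

We use the standard fact that any strategy, online or offline, can be made *lazy* at no extra cost [MMS90]. A lazy strategy moves one server directly to each uncovered request and makes no other moves. We write $y_+=\max\{y,0\}$.

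**Work functions.** After request $t$, one server is at $r_t$, and we call the other one *idle*. The work function of the idle position is given by $w_0(z)=|z-z_0|$ and

$$
w_t(z)=\min\bigl\{\,w_{t-1}(z)+|r_t-r_{t-1}|,\;\; w_{t-1}(r_t)+|z-r_{t-1}|\,\bigr\}. \tag{1}
$$

Each $w_t$ is a minimum of at most $t+1$ functions of the form $c+|z-p|$. In particular, it is 1-Lipschitz. The two terms of (1) correspond to the two lazy moves, so induction along a lazy optimal solution gives

$$
\min_z w_T(z)\le \mathrm{OPT}. \tag{2}
$$

**The algorithm.** A *slope law* is a continuous nondecreasing function $\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$ and $\varphi(1)=1$. It is *symmetric* if $\varphi(b)+\varphi(1-b)=1$ for all $b$.

The algorithm $\mathrm{Tilt}(\varphi)$ draws one number $u$ with distribution function $\varphi$. After request $t$, it places its servers at $r_t$ and

$$
z_t=\arg\min_z\bigl\{w_t(z)-(2u-1)z\bigr\}.
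$$

Lemma 4.1 shows that, almost surely, the minimizer is unique and at most one server moves per request. Request $t$ takes $O(t)$ arithmetic operations.

**Certificates.** Let $\Delta=\{\theta\in\mathbb R^2:\theta_1,\theta_2\ge0,\ \theta_1+\theta_2\le1\}$. For $b\in[0,1]$ and $\lambda\ge0$, define

$$
k_{b,\lambda}(\theta)=\min\Bigl\{1-\theta_2,\ \bigl(b-\theta_2+\lambda(\theta_1+b-1)\bigr)_+\Bigr\}. \tag{3}
$$

A *certificate* for $\varphi$ is a finite positive measure $M$ on $\Delta$ that is invariant under exchanging the two coordinates and satisfies

$$
\int k_{b,\lambda}\,dM\ge\varphi(b)\quad\text{for all }b\in[0,1],\ \lambda\ge0, \tag{4}
$$

$$
\int(1-\theta_1-\theta_2)\,dM\le\tfrac12. \tag{5}
$$

**Proposition 1.1** (Certificates bound the ratio; Section 4). *If $M$ is a certificate for a symmetric slope law $\varphi$, then on every request sequence*

$$
\mathbb E[\mathrm{cost}(\mathrm{Tilt}(\varphi))]\le M(\Delta)\cdot\mathrm{OPT}+|r_0-z_0|.
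$$

For example, unit masses at $(1,0)$ and $(0,1)$ form a certificate for $\varphi(b)=b$. A uniformly random slope is therefore 2-competitive.

## 2 Main Contributions

**Conceptual contribution.** Proposition 1.1 replaces an analysis over request sequences by a linear optimization over the pair $(\varphi,M)$. The constraints (4) have only two parameters, regardless of how many local minima the work function has.

**Quantitative results.** Table 1 summarizes the bounds.

| Quantity | Previous bound | This paper |
|---|---|---|
| Upper bound on the line | $1.901$ [BBL15] | $9/5$ |
| Lower bound for every $\mathrm{Tilt}(\varphi)$ | — | $1.7707\ldots$ |
| Lower bound for every algorithm | $1.6065\ldots$ [CLLR97] | $1.6079\ldots$ |

*Table 1. Randomized competitive ratios for two servers.*

### 2.1 The Upper Bound

**Theorem 2.1** (Main result; Section 5). *There is an explicit symmetric slope law $\varphi^\star$ such that, on every request sequence on the line,*

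$$
\mathbb E[\mathrm{cost}(\mathrm{Tilt}(\varphi^\star))]\le\frac95\,\mathrm{OPT}+|r_0-z_0|.
$$

**Relation to [BCL00, BBL15].** Theorem 2.1 roughly doubles the previous improvement over the deterministic ratio. The algorithm needs no rounding step, and the proof does not use the earlier potential functions.

### 2.2 Two Lower Bounds

**Theorem 2.2** (Limit of a single random slope; Section 6). *For every slope law $\varphi$, symmetric or not, the competitive ratio of $\mathrm{Tilt}(\varphi)$ is at least*

$$
1+\frac1{2(\sqrt e-1)}=1.7707\ldots.
$$

A better slope law and a sharper analysis together can therefore improve Theorem 2.1 by less than $0.03$.

**Theorem 2.3** (Arbitrary algorithms; Section 7). *Let $\Omega=0.5671\ldots$ solve $\Omega e^{\Omega}=1$. Every randomized algorithm for two servers on the line has competitive ratio at least*

$$
\frac3{3-2\Omega}=1.6079\ldots.
$$

**Relation to [CLLR97].** Our construction has a parameter $s$, and $s=1/2$ gives their constant $1+e^{-1/2}$. Theorem 2.3 is a small refinement of their bound. We recall that a slightly larger value than $1+e^{-1/2}$ has been reported without proof, so we claim no priority for this number. The new result of the paper is Theorem 2.1.

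## 3 Main Challenges and Our Approach

### 3.1 Counting Only Outward Movement

A jump of the minimizer can be much longer than the step between two requests. However, inward movement shortens the interval between the servers, and only outward movement lengthens it. Up to a boundary term, the total cost is twice the total outward movement. The expected outward movement is an integral of a function of the slope of the work function's convex envelope.

### 3.2 Positive Mixtures of Tilted Optima

The minimum of the work function may stay constant on a request for which the algorithm pays. We therefore track a family of minima, indexed by $\theta\in\Delta$, in which the left and right servers receive separate linear tilts. Each is nondecreasing in time and has total increase at most $\mathrm{OPT}/2$, up to boundary terms. Different tilts increase on different requests, and a certificate mixes them so that every request is paid for.

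The kernel (3) bounds these increases from below. Its parameter $b$ encodes the slope of the envelope. Its parameter $\lambda$ is the relative distance to the nearest breakpoint behind the previous request.

### 3.3 Earlier Ideas Used

Work functions are a standard tool for server problems [KP95]. Minimizing cumulative cost plus a fixed random linear term is the follow-the-perturbed-leader rule [KV05]. The closest earlier algorithm we know is Randomly Biased Greedy of Andrew et al. [ABL+13], which perturbs a work function for one-dimensional convex costs. Slopes of work functions also define the distributions in the page migration algorithms of [CLRW97].

Telescoping the conjugate of a work function at each slope, and then averaging over slopes, is the method of Sellke's functional Steiner point [Sel20]. What we add is the increment bound for nonconvex two-server work functions (Lemma 4.3) and the certificate of Section 5.

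## 4 Proof of Proposition 1.1

We first compute the expected cost of a request. We then bound the increase of each tilted optimum and sum over time.

### 4.1 The Leader and Its Cost

Let $\hat w_t$ be the largest convex function below $w_t$. Its epigraph is the convex hull of finitely many points of the epigraph of $w_t$, plus the cone $\{(y,h):h\ge|y|\}$. Thus $\hat w_t$ is piecewise linear, its slope increases from $-1$ to $1$, and it agrees with $w_t$ at its breakpoints. Away from the breakpoints, set

$$
b_t(y)=\frac{1+\hat w_t'(y)}2\in[0,1].
$$

**Lemma 4.1** (The leader). *Almost surely, $z_t$ is uniquely defined for all $t$, and $z_t\in\{z_{t-1},r_{t-1}\}$ for $t\ge1$. If $y$ is not a breakpoint of $\hat w_t$, then $\Pr[z_t<y]=\varphi(b_t(y))$.*

*Proof.* Almost surely, $q=2u-1$ lies in $(-1,1)$ and is not a slope of any $\hat w_t$. Then $\hat w_t(z)-qz$ has a unique minimizer, which is a breakpoint. Since $w_t\ge\hat w_t$ with equality there, this point is also the unique minimizer of $w_t(z)-qz$. It lies to the left of $y$ exactly when $q<\hat w_t'(y)$, which gives the probability formula. For $t=0$ the minimizer is the initial position $z_0$.

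After subtracting $qz$, the two terms of (1) have the unique minimizers $z_{t-1}$ and $r_{t-1}$. Hence $z_t$ is one of these two points. ∎

Let $D_t=|r_t-z_t|$, and let $d_t$ be the distance from $r_t$ to the interval with endpoints $r_{t-1}$ and $z_{t-1}$.

**Lemma 4.2** (Outward movement). *Any strategy that serves each request by moving one server directly to it, possibly by distance zero, has total cost*

$$
2\sum_{t=1}^T d_t+D_0-D_T. \tag{6}
$$

*For $\mathrm{Tilt}(\varphi)$, if $r_t>r_{t-1}$, then*

$$
\mathbb E[d_t]=\int_{r_{t-1}}^{r_t}\varphi(b_{t-1}(y))\,dy. \tag{7}
$$

*Proof.* Whichever server moves, the cost of step $t$ plus $D_t$ equals $|r_t-r_{t-1}|+|r_t-z_{t-1}|$. This sum equals $D_{t-1}+2d_t$, and summing over $t$ proves (6). If $r_t>r_{t-1}$, then $d_t=\int_{r_{t-1}}^{r_t}\mathbf 1\{z_{t-1}<y\}\,dy$, so (7) follows from Lemma 4.1. ∎

### 4.2 Increments of the Tilted Optima

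For $\theta\in\Delta$, define

$$
\begin{aligned}
g_\theta(y,z)&=(2\theta_1-1)\min\{y,z\}+(1-2\theta_2)\max\{y,z\}\\
&=(\theta_1-\theta_2)(y+z)+(1-\theta_1-\theta_2)|y-z|,
\end{aligned}
$$

$$
V_t(\theta)=\tfrac12\min_z\bigl\{w_t(z)+g_\theta(r_t,z)\bigr\}.
$$

The function $g_\theta$ is symmetric in $y,z$ and 1-Lipschitz in each. Hence the minimum is attained at the apex of one of the functions $c+|z-p|$ defining $w_t$.

Consider a step with $r_t>r_{t-1}$. Translating the line adds the same constant to $V_{t-1}(\theta)$ and $V_t(\theta)$. We may therefore assume that $r_{t-1}=0$ and $r_t=r>0$. Write $w,\hat w,b$ for $w_{t-1},\hat w_{t-1},b_{t-1}$, and define three numbers that do not depend on $\theta$:

- $p$ is the first breakpoint of $\hat w$ in $(0,r)$, or $p=r$ if there is none.
- $b_\ast$ is the constant value of $b$ on $(0,p)$.
- $\lambda\ge0$ is such that $-\lambda p$ is the last breakpoint in $(-\infty,0]$. If there is no such breakpoint, then $b_\ast=0$, and we set $\lambda=0$.

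**Lemma 4.3** (Increment bound). *For every $\theta\in\Delta$,*

$$
V_t(\theta)-V_{t-1}(\theta)\ \ge\ L:=p\,k_{b_\ast,\lambda}(\theta)+\int_p^r k_{b(y),0}(\theta)\,dy.
$$

*Proof.* Let $H(z)=\frac12(w(z)+g_\theta(0,z))$, so that $V_{t-1}=\min H$. Let $W(z)=\frac12(\hat w(z)+z)$, so that $W'=b$. Then

$$
H(z)\ge\begin{cases}W(z)-\theta_2z,&z\ge0,\\ W(z)-(1-\theta_1)z,&z\le0,\end{cases} \tag{8}
$$

with equality at every breakpoint of $\hat w$.

**Reduction to points beyond the request.** Substitute (1) into the definition of $V_t$. The second term of (1) is minimized at $z=0$ and contributes $H(r)$. At a point $z$, the first term contributes

$$
H(z)+\int_0^r\bigl(\theta_1\mathbf 1\{y<z\}+(1-\theta_2)\mathbf 1\{y>z\}\bigr)\,dy.
$$

For $z\le0$, this is at least $V_{t-1}+(1-\theta_2)r$. For $0\le z\le r$, it is at least $H(r)$, because $H$ has slope at most $1-\theta_2$ on $[0,\infty)$. For $z\ge r$, it is at least $H(z)$. Therefore

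$$
V_t-V_{t-1}\ge\min\Bigl\{(1-\theta_2)r,\ \inf_{z\ge r}H(z)-V_{t-1}\Bigr\}\ge0. \tag{9}
$$

By (3), $L\le(1-\theta_2)r$. It remains to show that the second entry in (9) is at least $L$ when $L>0$.

We have $k_{b,0}(\theta)=(b-\theta_2)_+$. Since $\theta_1\le1-\theta_2$, we also have $k_{b,\lambda}(\theta)\le(1+\lambda)(b-\theta_2)_+$. So $L>0$ implies $b(y)>\theta_2$ for some $y<r$. As $b$ is nondecreasing, (8) gives

$$
\inf_{z\ge r}H(z)\ge W(r)-\theta_2r.
$$

**The case $k_{b_\ast,\lambda}(\theta)>0$.** Here $b_\ast>\theta_2\ge0$. Thus $-\lambda p$ is a breakpoint and $b>\theta_2$ on $(0,r)$. Using $V_{t-1}\le H(-\lambda p)$ and equality in (8),

$$
\begin{aligned}
W(r)-\theta_2r-V_{t-1}
&\ge\int_{-\lambda p}^r b(y)\,dy-\theta_2r-(1-\theta_1)\lambda p\\
&=p\bigl(b_\ast-\theta_2+\lambda(\theta_1+b_\ast-1)\bigr)+\int_p^r(b(y)-\theta_2)\,dy\ \ge\ L.
\end{aligned}
$$

**The case $k_{b_\ast,\lambda}(\theta)=0$.** Since $L>0$, we have $p<r$, so $p$ is a breakpoint. Then $p'=\inf\{y>p:b(y)>\theta_2\}$ is a breakpoint in $[p,r)$. Using $V_{t-1}\le H(p')$,

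$$
W(r)-\theta_2r-V_{t-1}\ge\int_{p'}^r(b(y)-\theta_2)\,dy=L.\qquad∎
$$

### 4.3 Completion of the Proof

Integrate Lemma 4.3 against $M$, and apply (4) and (7). For every rightward step, this gives

$$
\mathbb E[d_t]\le\int(V_t-V_{t-1})\,dM. \tag{10}
$$

Reflecting the line replaces $u$ by $1-u$ and exchanges $\theta_1$ with $\theta_2$. Both $\varphi$ and $M$ are invariant under these changes, so (10) also holds for leftward steps. If $r_t=r_{t-1}$, then $w_t=w_{t-1}$ and both sides vanish.

Let $c\in[0,\frac12]$ be the integral in (5). By the symmetry of $M$, we have $\int g_\theta(y,z)\,dM=c|y-z|$. The minimum defining $V_0$ is attained at $z_0$, so $2\int V_0\,dM=cD_0\ge0$. If $o$ minimizes $w_T$, then (2) gives

$$
2\int V_T\,dM\le M(\Delta)\,\mathrm{OPT}+c\,|r_T-o|.
$$

The definition of $z_T$ implies $(2u-1)(z_T-o)\ge0$. Hence each of the events $z_T\ge o$ and $z_T\le o$ has probability at least $1/2$. On one of them $D_T\ge|r_T-o|$, so $\mathbb E[D_T]\ge c\,|r_T-o|$.

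Summing (10) over $t$ and substituting into (6) yields

$$
\mathbb E[\mathrm{cost}]\le M(\Delta)\,\mathrm{OPT}+c\,|r_T-o|+D_0-\mathbb E[D_T]\le M(\Delta)\,\mathrm{OPT}+D_0.\qquad∎
$$

## 5 Proof of the Upper Bound in Theorem 2.1

We define a slope law and a measure of mass $9/5$, and verify (4) separately for $b\le1/2$ and $b>1/2$. All decimals in this section are exact. Throughout, $a=1-b$.

### 5.1 The Slope Law and the Measure

Let $Q(b)=\frac12b^2+0.7b-0.015$, and define

$$
\chi(b)=\begin{cases}
Q(b)_+,&0\le b\le0.3,\\
b-0.06,&0.3\le b\le\frac13,\\
1.06b-0.08,&\frac13\le b\le\frac12,\\
0.9-\chi(1-b),&\frac12< b\le1.
\end{cases}
$$

This function is continuous and nondecreasing, with $\chi(0)=0$ and $\chi(\frac12)=0.45$. Hence $\varphi^\star=\frac{10}9\chi$ is a symmetric slope law.

For $t\in[-0.1,0.4]$, let

$$
\theta(t)=\bigl(t_+,\ (0.3-t)_+\bigr)\in\Delta,
$$

and let $\nu$ be the image of Lebesgue measure on $[-0.1,0.4]$ under this map. Set

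$$
M=\tfrac{10}9\bigl(0.56\,\delta_{(1,0)}+0.56\,\delta_{(0,1)}+\nu\bigr).
$$

The substitution $t\mapsto0.3-t$ exchanges the coordinates of $\theta(t)$, so $M$ is symmetric. Its mass is $\frac{10}9\cdot1.62=\frac95$. The integral in (5) equals $\frac{10}9(0.5-0.16)<\frac12$.

The kernel vanishes at $(0,1)$. Condition (4) therefore reads

$$
N(b,\lambda):=0.56\min\{1,b+\lambda b\}+\int_{-0.1}^{0.4}k_{b,\lambda}(\theta(t))\,dt\ \ge\ \chi(b). \tag{11}
$$

### 5.2 A Linear Lower Bound

Suppose that $\lambda b\le a$. Then the expression in parentheses in (3) is at most $1-\theta_2$. So $k_{b,\lambda}(\theta)$ is at least both $0$ and $b-\theta_2+\lambda(\theta_1-a)$.

Fix $h\in[0,0.5]$. Using the second bound for $t\ge0.4-h$ and the first elsewhere, we obtain

$$
N(b,\lambda)\ge P+\lambda S, \tag{12}
$$

where

$$
P=(0.56+h)b-\tfrac12(h-0.1)_+^2,\qquad S=0.56b-ah+\int_{0.4-h}^{0.4}t_+\,dt.
$$

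For $h=0.5$, these are

$$
P=1.06b-0.08,\qquad S=1.06b-0.42. \tag{13}
$$

For $h=b+c$, dropping the positive parts gives

$$
P\ge\tfrac12b^2+0.66b-\tfrac12(0.1-c)^2,\qquad 2S\ge b^2-0.08b-1.2c-c^2. \tag{14}
$$

### 5.3 The Case $b\le1/2$

If $\lambda b>a$, then $N\ge0.56>\chi(b)$. Otherwise (12) applies. Since $N\ge0$, it suffices to choose $h$ so that $S\ge0$ and $P$ is at least the target listed in Table 2.

| Range of $b$ | $h$ | Lower bound on $2S$ | Target | Lower bound on $P-{}$target |
|---|---|---|---|---|
| $[0,\,0.08]$ | $0$ | $1.12b$ | $Q(b)$ | $0.015-0.14b-\frac12b^2$ |
| $[0.08,\,0.16]$ | $b$ | $b^2-0.08b$ | $Q(b)$ | $0.01-0.04b$ |
| $[0.16,\,0.27]$ | $b+0.01$ | $b^2-0.08b-0.0121$ | $Q(b)$ | $0.01095-0.04b$ |
| $[0.27,\,0.3]$ | $b+0.04$ | $b^2-0.08b-0.0496$ | $Q(b)$ | $0.0132-0.04b$ |
| $[0.3,\,\frac13]$ | $b+0.04$ | $b^2-0.08b-0.0496$ | $b-0.06$ | $\frac12(b-0.34)^2+0.0004$ |
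| $[\frac13,\,0.397]$ | $2b-0.3$ | $0.27-0.68b$ | $1.06b-0.08$ | $0$ |
| $[0.397,\,0.5]$ | $0.5$ | $2.12b-0.84$ | $1.06b-0.08$ | $0$ |

*Table 2. Choices of $h$ in (12).*

The first row is direct, the last follows from (13), and the others follow from (14). Each lower bound is monotone on its range and nonnegative at both endpoints. This proves (11) for $b\le1/2$.

### 5.4 The Case $b>1/2$

For every $a\in[0,\frac12]$, we have $\chi(a)\ge1.06a-0.08$. For $a\le0.3$, this follows from

$$
Q(a)-(1.06a-0.08)=\tfrac12(a-0.36)^2+0.0002,
$$

and for larger $a$ it is immediate from the definition. Consequently,

$$
\chi(b)=0.9-\chi(a)\le1.06b-0.08. \tag{15}
$$

If $\lambda b\le a$, then (12), (13), and (15) prove (11).

Assume from now on that $\lambda b>a$, so the first term of $N$ is $0.56$. If $a\ge0.4$, then (15) gives $\chi(b)\le0.556$, and we are done. For $a<0.4$, we claim that

$$
\int_{-0.1}^{0.4}k_{b,\lambda}(\theta(t))\,dt\ge\int_a^{0.4}\bigl(1-\theta_2(t)\bigr)\,dt. \tag{16}
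$$

**Proof of (16).** For $t=a+v$ with $0\le v\le0.4-a$, definition (3) gives

$$
k_{b,\lambda}(\theta(t))=1-\theta_2(t)-(a-\lambda v)_+.
$$

For $t=a-v$ with $0\le v\le a+0.1$, we have $a-v\le\theta_1(t)\le a$ and $b-\theta_2(t)=\min\{b,\,0.7-v\}$. Hence

$$
k_{b,\lambda}(\theta(t))\ge\bigl(\min\{b,\,0.7-v\}-\lambda v\bigr)_+.
$$

It therefore suffices to show that

$$
\int_0^{a+0.1}\bigl(\min\{b,\,0.7-v\}-\lambda v\bigr)_+dv\ \ge\ \int_0^{0.4-a}(a-\lambda v)_+\,dv.
$$

If $a\ge0.15$, the left range contains the right range, and $\min\{b,\,0.7-v\}\ge a$ on the right range. If $a<0.15$, then $\min\{b,\,0.7-v\}\ge0.6>4a$ on $[0,0.1]$. The left side is then at least

$$
\int_0^{0.1}(4a-\lambda v)_+\,dv=\int_0^{0.4}\Bigl(a-\frac{\lambda v}{16}\Bigr)_+dv,
$$

which is at least the right side. This proves (16).

**Completion of the proof.** Evaluating the right side of (16) gives

$$
N(b,\lambda)\ge\begin{cases}0.9-Q(a),&0\le a\le0.3,\\ 0.9-(a-0.06),&0.3\le a<0.4.\end{cases}
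$$

We have $\chi(a)\ge Q(a)$ in the first range and $\chi(a)\ge a-0.06$ in the second. So $N(b,\lambda)\ge0.9-\chi(a)=\chi(b)$.

Thus $M$ is a certificate for $\varphi^\star$ of mass $9/5$, and Proposition 1.1 proves Theorem 2.1. ∎

## 6 Proof of the Single-Slope Lower Bound in Theorem 2.2

Suppose that $\mathrm{Tilt}(\varphi)$ is $\rho$-competitive. After reflecting the line if necessary, we may assume that $\varphi(\frac12)\ge\frac12$. We use the usual rent-or-buy sequences [KMMO94].

**A repeatable phase.** Let $r_0=0$ and $z_0=1$. Fix $s\in(0,1)$, and put $\varepsilon=s/n$, with $n$ large enough that $s\le1-2\varepsilon$. A phase consists of $n$ repetitions of the requests $\varepsilon,0$, followed by the requests $1,0$. Keeping one server at $1$ serves the phase at cost $2s$.

By induction from (1), for $1\le j\le2n$,

$$
w_j(z)=\min\{\,j\varepsilon+|z-1|,\ \ 1-\varepsilon+|z-r_{j-1}|\,\}.
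$$

The last two requests give $w_{2n+1}(z)=2s+|z|$ and $w_{2n+2}=2s+w_0$. The algorithm therefore behaves identically in every repetition of the phase.

**The cost of a phase.** For $1\le j\le 2n$, the idle server is at $1$ exactly when $2u>(j+1)\varepsilon+(2u-1)r_{j-1}$. It stays there for $\min\{u,s\}/\varepsilon+O(1)$ repetitions, each contributing $\varepsilon$ to $\sum_t d_t$. If it has left, the request at $1$ contributes $1-\varepsilon$.

By (6), the cost of a phase tends almost surely to $2\min\{u,s\}+2\cdot\mathbf 1\{u<s\}$ as $n\to\infty$. Repeating the phase removes the additive constant, and bounded convergence gives

$$
s-\int_0^s\varphi(y)\,dy+\varphi(s)\le\rho s\qquad(0<s<1).
$$

Gronwall's inequality now yields $\varphi(s)\le(\rho-1)(e^s-1)$. Taking $s=\frac12$ proves the theorem. ∎

## 7 Proof of the General Lower Bound in Theorem 2.3

By Yao's principle, it suffices to give a distribution over request sequences that is hard for every deterministic algorithm. Fix $s\in(0,1)$, and put $\varepsilon=s/n\le1/5$ and $q=(1-\varepsilon)^n$.

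### 7.1 A Random Phase

A phase starting from $\{0,1\}$ has three parts.

1. Run up to $n$ rounds, each requesting $\varepsilon,0$. Before each round, stop with probability $\varepsilon$. On stopping, request $1,0$ and skip part 2.
2. Request $-1,0$. Then repeatedly draw a uniform point of $\{-1,1\}$ and request it, followed by $0$. Stop after the first draw that equals the preceding request in $\{-1,1\}$.
3. Let $h$ be the last point of $\{-1,1\}$ requested. Repeat the requests $h,0$ five more times.

The next phase is independent, and is reflected if $h=-1$.

**Separating the phases.** Suppose a lazy algorithm is not at $\{0,h\}$ after part 3. Then it has paid at least $5(1-\varepsilon)\ge4$ in that part. It could instead move to $\{0,h\}$ at the start of part 3 and rejoin its old trajectory at the start of the next phase, at total cost at most $4$.

We may thus assume that the algorithm ends every phase at $\{0,h\}$. Within a phase, we may take it to be lazy apart from one final move. The servers are at distance $1$ at both ends of the phase, so by (6) the phase costs at least $2\sum_td_t$.

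### 7.2 Online and Offline Costs

**Online cost.** Condition on the earlier phases. Let $i\in\{0,\dots,n\}$ be the number of rounds that the algorithm would complete in part 1 without moving the server at $1$. Each such round contributes $\varepsilon$ to $\sum_td_t$. A stop after more than $i$ rounds contributes at least $1-\varepsilon$. The expected contribution of part 1 is therefore at least

$$
\varepsilon\sum_{j=1}^i(1-\varepsilon)^j+(1-\varepsilon)\bigl((1-\varepsilon)^{i+1}-q\bigr)\ge1-q-2\varepsilon.
$$

Part 2 is reached with probability $q$, and its first request contributes at least $1$. Before each draw, one server is at $0$, so the draw contributes at least $1/2$ in expectation. The expected number of draws is $2$. Altogether, half the expected online cost of a phase is at least $1+q-2\varepsilon$.

**Offline cost.** If part 1 stops after $j$ rounds, keeping a server at $1$ costs $2j\varepsilon$. Otherwise, let $J$ be the number of draws in part 2 before the last one, so that $\Pr[J=j]=2^{-j-1}$.

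- If $J$ is even, move the server from $1$ to $\varepsilon$ at once, and keep a server at $-1$ throughout part 2. This costs $2+J$.
- If $J$ is odd, keep a server at $1$ throughout. This costs $2s+2+(J-1)$.

Each strategy ends at $\{0,h\}$. We have $\mathbb E\lfloor J/2\rfloor=\Pr[J\text{ is odd}]=1/3$, so half the expected cost, given that part 2 is reached, is $(4+s)/3$. As $n\to\infty$, half the expected cost of this offline solution per phase tends to

$$
\int_0^s ye^{-y}\,dy+e^{-s}\,\frac{4+s}3=1+\frac{(1-2s)e^{-s}}3.
$$

**The ratio.** Letting the number of phases and then $n$ tend to infinity gives

$$
\rho\ge\frac{3(e^s+1)}{3e^s+1-2s}.
$$

At $s=\Omega$, we have $e^s=1/\Omega$, and the right side equals $3/(3-2\Omega)$. ∎

## 8 Conclusion and Future Directions

One random tilt of the work function gives a $9/5$-competitive algorithm for two servers on the line. The optimal randomized ratio lies between $1.6079$ and $1.8$. We have not determined it.

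**Tilting the servers separately.** By Theorem 2.2, a ratio below $1.77$ requires a different algorithm. One candidate uses the two-parameter tilts $g_\theta$ in the algorithm as well as in the analysis. Its minimizer can change between two old idle positions, so Lemma 4.1 fails and the additional movement must be controlled.

**Trees.** Bein and Larmore [BL23] obtained a ratio below $1.94$ on trees. Our increment bound uses the fact that all points behind the previous request lie in a single direction. An extension would need to account for several branches.

**More servers.** Tilted optima can be defined for $k$ ordered servers on the line. We do not know whether their increments admit a bound with as few parameters as (3).
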